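\documentclass[draftcls,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Semicomputable Information Quantities are Those that Conditioning Cannot Increase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Information distance, mutual information, and normalized information distance (NID) are functions of the Kolmogorov complexities of a tuple of strings and its subtuples. Their computability has been studied one quantity at a time. We treat all continuous functions of these complexities at once. Such a function can be approximated arbitrarily well by upper semicomputable functions if and only if its Shannon counterpart never increases under conditioning. Otherwise, the optimal error is half the largest increase, and a similar formula holds at every finite level of the oscillation hierarchy. The formulas hold for all pairs of strings and for stochastic tuples of any size. No oracle improves them unless it computes the halting problem. We also show that approximating the NID within $\eps$ by a computable comparison of arbitrary features requires $2^{(1-2\eps)n+o(n)}$ feature bits per $n$-bit string, and that this many suffice.

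{\em Index Terms}---
Kolmogorov complexity, semicomputability, normalized information distance, oscillation hierarchy, information inequalities.
\end{abstract}

\section{Introduction}\label{sect.intro}

The basic quantities of algorithmic information theory are built from Kolmogorov complexities, but they differ in how well they can be computed. Conditional complexity and information distance \cite{BGLVZ} are upper semicomputable. The normalized information distance \cite{Li04}, on which clustering by compression \cite{CV05} is based, is not. Terwijn, Torenvliet, and Vit\'anyi \cite{TTV} proved that it is semicomputable from neither side, and conjectured that a bounded number of oscillations does not suffice either. Ambos-Spies, Merkle, and Terwijn \cite{AMT} confirmed the conjecture. Bauwens and Blinnikov \cite{BB} gave quantitative bounds on the oscillations, and showed that their number is unbounded even when an error $\eps<1/2$ is allowed.

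These results concern one formula. We ask which formulas can be approximated, and how well. The answer lies in Shannon's theory: running an algorithm for longer can change the apparent complexities of a stochastic tuple in precisely those ways in which conditioning can change entropies.

Fix $k$, put $[k]=\{1,\ldots,k\}$, and let $T_n$ be the set of $k$-tuples of $n$-bit strings. The {\em profile} $p(x)$ of $x\in T_n$ is the vector of the numbers $K(x_S)/n$, where $x_S$ is the subtuple indexed by a nonempty $S\subseteq[k]$. An {\em information quantity} is a continuous function $\Phi:\mathbb{R}^{2^k-1}\to\mathbb{R}$. The task is to approximate $\Phi(p(x))$.

For real numbers $a_0,\ldots,a_m$ put
\[
z(a_0,\ldots,a_m)=\min_{1\le j\le m}(-1)^{j-1}(a_j-a_{j-1}).
\]
This is positive when the sequence goes up, down, up, and so on. For $m\ge1$, call $f$ an {\em $m$-phase function} if $f(x)=\lim_t g(x,t)$ for a total computable rational-valued $g$ such that
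\[
z(g(x,t_0),\ldots,g(x,t_m))\le0\qquad\text{for all $x$ and all $t_0<\cdots<t_m$}.
\]
Thus $g$ first decreases, then increases, and so on, in at most $m$ phases. The $1$-phase functions are the upper semicomputable ones, and larger $m$ give the oscillation hierarchy of \cite{TTV,AMT}. For approximations that begin by increasing, replace $\Phi$ by $-\Phi$. The {\em optimal error} is
\[
\eps_m(\Phi)=\inf_f\ \limsup_{n\to\infty}\ \max_{x\in T_n}|f(x)-\Phi(p(x))|,
\]
where $f$ ranges over the $m$-phase functions. Define $\eps^s_m(\Phi)$ in the same way with the maximum restricted to {\em stochastic} tuples. These are the typical elements of simple sets (Section~\ref{sect.prel}). Every computable source produces a stochastic tuple with probability tending to $1$.

Now let $X$ be a random tuple with values in some $T_N$, and let $W_1,\ldots,W_m$ be finite-valued random variables on the same probability space. Put
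\begin{equation}\label{eq.chain}
h_j(S)=\frac1N H(X_S\mid W_1,\ldots,W_j),\qquad 0\le j\le m.
\end{equation}
Let $\cC_m$ be the closure of the set of all such sequences $(h_0,\ldots,h_m)$, over all $N$. We call its elements {\em chains}, and define
\begin{equation}\label{eq.Z}
Z_m(\Phi)=\max_{(h_0,\ldots,h_m)\in\cC_m} z(\Phi(h_0),\ldots,\Phi(h_m)).
\end{equation}
In particular, $Z_1(\Phi)$ is the largest increase of $\Phi$ under conditioning.

\begin{theorem}\label{thm.error}
Let $\Phi$ be an information quantity and $m\ge1$.

(i) For every $k$ we have $\eps^s_m(\Phi)=Z_m(\Phi)/2$.

(ii) For $k=2$ we also have $\eps_m(\Phi)=Z_m(\Phi)/2$.

(iii) Both formulas remain true if the approximation may use any fixed oracle that does not compute the halting problem.
\end{theorem}

The theorem follows from Lemmas~\ref{lem.lower}, \ref{lem.upper}, and \ref{lem.pairs}. We do not determine $\eps_m(\Phi)$ exactly for $k\ge3$, but we do determine when $\eps_1(\Phi)$ vanishes. Let $\Gamma=\cC_0$ be the closed set of normalized entropy vectors. Put $h(\emptyset)=0$, and write $h\succeq h'$ if every conditional entropy of $h$ is at least that of $h'$:
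\[
h(T)-h(S)\ge h'(T)-h'(S)\qquad\text{for all } S\subseteq T\subseteq[k].
\]

\begin{theorem}\label{thm.class}
For every $k$ and every information quantity $\Phi$, the following are equivalent.

(i) $\eps_1(\Phi)=0$.

(ii) Conditioning never increases $\Phi$, that is, $Z_1(\Phi)=0$.

(iii) $\Phi(h)\ge\Phi(h')$ whenever $h,h'\in\Gamma$ and $h\succeq h'$.
\end{theorem}

So semicomputability has only one source: the quantity must be a nondecreasing function of the conditional complexities.

Call $\Psi$ {\em normalized} if it is continuous on a neighborhood of $\Gamma\setminus\{0\}$ and $\Psi(\lambda h)=\Psi(h)$ for $h\in\Gamma\setminus\{0\}$ and $0<\lambda\le1$. Its {\em spread} is $\sup\Psi-\inf\Psi$, taken over $\Gamma\setminus\{0\}$.

\begin{corollary}\label{cor.main}
(i) Consider $\sum_S c_SK(x_S)$ with rational coefficients. If the form $\sum_Sc_Sh(S)$ is a nonnegative combination of forms $h(T)-h(S)$ with $S\subseteq T$, then the sum is within $O(\log n)$ of an upper semicomputable function. Otherwise every upper semicomputable function has error $\Omega(n)$ for infinitely many $n$.

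(ii) Let $\Psi$ be normalized and let $\eps$ be less than half its spread. For every $m$ and every $m$-phase function $f$ there is a $c>0$ such that, for infinitely many $n$, some stochastic $x\in T_n$ has $K(x)\ge cn$ and $|f(x)-\Psi(p(x))|>\eps$.

(iii) For the mutual information per bit, $(K(x)+K(y)-K(x,y))/n$, the optimal error with $m$ phases is $1/(2\lceil m/2\rceil)$.

The lower bounds hold with every oracle that does not compute the halting problem.
\end{corollary}

Item (ii) shows that the NID cannot be repaired by choosing another normalization or by comparing more than two objects at a time. For every normalized quantity, a constant guess is optimal at every finite level. The case of the NID without an oracle is contained in \cite{BB}.

One may still hope that the NID becomes computable once the data have been suitably represented, for instance by feature vectors. Our last result rules this out, even if the features need not be computable. Write $e(x,y)$ for the NID.

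\begin{theorem}\label{thm.features}
Let $0<\eps<1/2$. Let $d$ be a total computable rational-valued function of two strings, and let $\varphi$ be an arbitrary map from strings to strings such that
\begin{equation}\label{eq.features}
|d(\varphi(x),\varphi(y))-e(x,y)|\le\eps\qquad\text{whenever }|x|=|y|.
\end{equation}
Then $\max_{|x|=n}|\varphi(x)|\ge2^{(1-2\eps)n-o(n)}$. Conversely, there are $d$ and $\varphi$ satisfying \eqref{eq.features} with $\max_{|x|=n}|\varphi(x)|\le2^{(1-2\eps)n+o(n)}$.
\end{theorem}

For example, $d$ can be the normalized compression distance of any real compressor, and $\varphi$ any preprocessing of the files.

Theorem~\ref{thm.error} is a counterpart, for approximation algorithms, of the theorem of Hammer, Romashchenko, Shen, and Vereshchagin \cite{HRSV} that complexities and entropies obey the same linear inequalities. We use their typization argument, and the uniform type classes of Chan and Yeung \cite{CY}. Our lower bound generalizes the XOR construction of \cite{TTV} and the successive restrictions in \cite{AMT,BB}. The upper bound rests on a regularity lemma in the spirit of \cite{ANSTV}. Stochastic tuples were used earlier to transfer arguments from Shannon's theory by Muchnik and Romashchenko \cite{MR}.

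\section{Preliminaries}\label{sect.prel}

Logarithms are binary, $\sqrt n$ is rounded down, and distances between vectors are taken in the maximum norm. We write $K$ for prefix complexity on a fixed optimal machine, and $K^t$ for the version in which programs must halt within $t$ steps. Complexities are never relativized to an oracle. The NID is
\[
e(x,y)=\frac{\max\{K(x|y),K(y|x)\}}{\max\{K(x),K(y)\}}.
\]
We use two standard facts \cite{LV}. At most $2^\ell$ objects have complexity at most $\ell$ under a given condition. By symmetry of information, $K(x_T|x_S)=K(x_T)-K(x_S)+O(\log n)$ for $x\in T_n$ and $S\subseteq T$.

The complexity of a finite set is that of the list of its elements. Following Kolmogorov (see \cite{Sh83}), call $x\in T_n$ {\em stochastic} if there is a set $G\subseteq T_n$ with
\begin{equation}\label{eq.stoch}
x\in G,\qquad K(G)\le\sqrt n,\qquad \log|G|\le K(x)+\sqrt n.
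\end{equation}
Replacing $K$ by $K^t$ gives the decidable notion {\em $t$-stochastic} and the computable profile $p^t(x)$. For fixed $n$ and large $t$ these agree on $T_n$ with the unbounded notions.

For nonempty $F\subseteq T_n$ define $h_F\in\Gamma$ by $h_F(S)=H(Y_S)/n$, where $Y$ is uniform on $F$. Entropies and conditional entropies of rational distributions are rational multiples of logarithms of rationals. Hence their comparison with a rational number is decidable.

\begin{lemma}[typization \cite{HRSV}]\label{lem.typ}
If $x\in F\subseteq T_n$, then some nonempty $F'\subseteq F$ satisfies $\|h_{F'}-p(x)\|=O((K(F)+\log n)/n)$.
\end{lemma}

\begin{IEEEproof}
Put $b=K(F)+\log n$. Let $F'$ consist of the $y\in F$ such that $K(y_S)\le K(x_S)$ and $K(y|y_S)\le K(x|x_S)$ for all $S$. This set contains $x$ and can be enumerated from $O(b)$ bits, so $\log|F'|\ge K(x)-O(b)$. For $Y$ uniform on $F'$, counting gives $H(Y_S)\le K(x_S)$ and $H(Y|Y_S)\le K(x|x_S)$. Therefore also
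\[
H(Y_S)=\log|F'|-H(Y|Y_S)\ge K(x)-K(x|x_S)-O(b)\ge K(x_S)-O(b).
\]
\end{IEEEproof}

Let $\cC_m^*$ be the set of sequences $h_0\succeq\cdots\succeq h_m$ of elements of $\Gamma$. Define $Z_m^*(\Phi)$ by \eqref{eq.Z} with $\cC_m^*$ in place of $\cC_m$.

\begin{lemma}\label{lem.convex}
The set $\cC_m$ is compact and convex, and $\cC_m\subseteq\cC_m^*$. The set $\Gamma$ has nonempty interior.
\end{lemma}

\begin{IEEEproof}
All coordinates lie in $[0,k]$. Take two systems of random variables as in \eqref{eq.chain}, with lengths $N$ and $N'$. Concatenate $a$ copies of the first and $a'$ copies of the second, all independent. The resulting chain is the average of the two chains with weights proportional to $aN$ and $a'N'$. Taking closures proves convexity.

Each $h_j$ in \eqref{eq.chain} is an average of entropy vectors of conditional distributions, and so lies in $\Gamma$. Since conditioning does not increase conditional entropy, $h_j\succeq h_{j+1}$.

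Finally, $\Gamma$ contains $0$ and, for each nonempty $T$, the indicator of $\{S:S\cap T\ne\emptyset\}$: give one common random bit to the members of $T$. These $2^k-1$ vectors are linearly independent by M\"obius inversion.
\end{IEEEproof}

Constant sequences in $\Gamma$ are chains, so $0\le Z_m(\Phi)\le Z_m^*(\Phi)$.

\section{Every chain can be forced on an approximation}

We show that a correct approximation passes, on some input, through the values prescribed by any given chain. The idea is to wait until it has committed itself on most tuples of a large set, and then to select a value of $W_1$ for which this is still so. The selected value has a short description. The complexities of the remaining tuples therefore behave like entropies conditional on $W_1$, and the step can be repeated.

\begin{lemma}\label{lem.force}
Let $A$ be an oracle that does not compute the halting problem, and let $g(x,t)$ be total, rational-valued, and $A$-computable. Let $(h_0,\ldots,h_m)\in\cC_m$. For each $j$ let $B_j$ be an open neighborhood of $h_j$, and $I_j$ an open interval with rational endpoints. Suppose that for all large $n$, all $j$, and all stochastic $x\in T_n$ with $p(x)\in B_j$, we have $g(x,t)\in I_j$ for all large $t$.

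Then there are $x$ and $t_0<\cdots<t_m$ with $g(x,t_j)\in I_j$ for every $j$.
\end{lemma}

\begin{IEEEproof}
Shrink the $B_j$ to open boxes with rational corners. By moving the chain slightly within these boxes, we may assume that it is given by \eqref{eq.chain} for random variables with rational probabilities. We consider only lengths $n=NL$, where $L$ is a sufficiently large multiple of their common denominator.

Let $\Omega_n$ be the set of sequences of $L$ values of $(X,W_1,\ldots,W_m)$ in which the frequency of every value equals its probability. Concatenating the $X$-components of $\omega\in\Omega_n$ gives a tuple $x(\omega)\in T_n$. A {\em $j$-cell} is a nonempty subset of $\Omega_n$ obtained by fixing the sequences of values of $W_1,\ldots,W_j$. For a $j$-cell $C$ put
\[
G_S(C)=\{x(\omega)_S:\omega\in C\},\qquad G(C)=G_{[k]}(C).
\]
The permutations of the $L$ positions that preserve the fixed sequences act transitively on $C$. So if $\omega$ is uniform on $C$, then $x(\omega)_S$ is uniform on $G_S(C)$. The size of this set is a product of multinomial coefficients, and Stirling's formula gives
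\begin{equation}\label{eq.size}
\log|G_S(C)|=nh_j(S)+O(\log n).
\end{equation}
For $s\le\infty$, with $K^\infty=K$, call $\omega\in C$ {\em $s$-bad in $C$} if
\[
K^s(x(\omega)_S)<\log|G_S(C)|-\log n\qquad\text{for some }S.
\]
By counting, at most a fraction $2^k/n$ of $C$ is $s$-bad in $C$.

Let $\tau(n,r)$ be the least $t>r$ with the following property: for every $j$ and every $t$-stochastic $x\in T_n$ with $p^t(x)\in B_j$, we have $g(x,t)\in I_j$. By hypothesis all large $t$ have this property. So $\tau$ is defined and $A$-computable.

{\em The construction.} For a given $n$ start with $C_0=\Omega_n$, $D_0=\emptyset$, and $s_{-1}=0$. We attempt rounds $j=0,\ldots,m-1$. At the start of round $j$ we have a $j$-cell $C_j$ and a set $D_j\subseteq\Omega_n$ with
\begin{equation}\label{eq.density}
|D_j\cap C_j|\le (j2^k/n)|C_j|.
\end{equation}
Both are computed, without the oracle, from $n$ and numbers $s_0,\ldots,s_{j-1}$. Each of these numbers is the halting time of a program of length at most $\log n$. Hence $K(C_j)=O(\log n)$, and there is a least $r_j\ge s_{j-1}$ such that
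\begin{equation}\label{eq.short}
K^{r_j}(G(C_j))\le\sqrt n,\qquad K^{r_j}(y)\le\log|G_S(C_j)|+\sqrt n
\end{equation}
for all $S$ and all $y\in G_S(C_j)$. Put $t_j=\tau(n,r_j)$.

Search for the least $s_j>t_j$ that is the halting time of a program of length at most $\log n$. If there is none, the round is never completed. Otherwise let $D_{j+1}$ be the union of $D_j$ with the set of elements that are $s_j$-bad in $C_j$. The $(j+1)$-cells inside $C_j$ partition it, so by averaging one of them satisfies \eqref{eq.density} for $j+1$. Let $C_{j+1}$ be the first such cell. This completes the round.

{\em Infinitely many $n$ complete all $m$ rounds.} Suppose not. Let $j<m$ be the largest number such that infinitely many $n$ complete $j$ rounds. Fix $n_0$ such that no $n\ge n_0$ completes $j+1$ rounds. Given a program $q$, use $A$ to find an $n\ge\max\{n_0,2^{|q|}\}$ that completes $j$ rounds, and compute its $t_j$. If $q$ halts at all, it halts within $t_j$ steps, since otherwise the next round would be completed. Thus $A$ computes the halting problem, contrary to assumption.

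{\em The choice of $x$.} Take a large $n$ that completes all rounds. By \eqref{eq.density} there is an $\omega\in C_m\setminus D_m$ that is not $\infty$-bad in $C_m$. Let $x=x(\omega)$. For $j<m$, the element $\omega$ is not $s_j$-bad in $C_j$, and $r_j<t_j<s_j$. With \eqref{eq.short} this gives
\[
\log|G_S(C_j)|-\log n\le K^{t_j}(x_S)\le\log|G_S(C_j)|+\sqrt n.
\]
So $G(C_j)$ shows that $x$ is $t_j$-stochastic, and $p^{t_j}(x)\in B_j$ by \eqref{eq.size}. By the definition of $\tau$ we obtain $g(x,t_j)\in I_j$. Moreover $t_0<\cdots<t_{m-1}$.

Since $K(C_m)=O(\log n)$ and $\omega$ is not $\infty$-bad in $C_m$, the same bounds hold for $K$ and $C_m$. Hence $x$ is stochastic and $p(x)\in B_m$. Every large enough $t_m$ now has $g(x,t_m)\in I_m$.
\end{IEEEproof}

\begin{lemma}\label{lem.lower}
We have $\eps_m(\Phi)\ge\eps^s_m(\Phi)\ge Z_m(\Phi)/2$, also when the approximation uses an oracle that does not compute the halting problem.
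\end{lemma}

\begin{IEEEproof}
Suppose that an $m$-phase function $\lim_tg(x,t)$ has error at most $\eps<Z_m(\Phi)/2$ on all long stochastic tuples. Take a chain that attains the maximum in \eqref{eq.Z}. Choose rational open intervals $I_j\supset[\Phi(h_j)-\eps,\Phi(h_j)+\eps]$ such that consecutive intervals are disjoint. By continuity, Lemma~\ref{lem.force} applies with sufficiently small neighborhoods $B_j$. It gives $z(g(x,t_0),\ldots,g(x,t_m))>0$, a contradiction.
\end{IEEEproof}

\section{Nothing but chains can be forced}

We next construct an estimate of the profile that moves only along chains. It has the form $h_F$, where $F$ is a simple set containing $x$ that shrinks as better descriptions of $x$ are found. Passing to one subset is not the same as conditioning, which averages over a partition. We therefore use only sets that can almost be partitioned into subsets resembling any given one.

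Fix $m$ and a rational $0<\delta<1$. A {\em $j$-pattern} on a nonempty $F\subseteq T_n$ is a sequence $(h_0,\ldots,h_j)$ as in \eqref{eq.chain}, where $X$ is uniform on $F$ and $W_1,\ldots,W_j$ are functions of $X$. The $W_i$ amount to partitions of $F$, so there are finitely many patterns on $F$.

Divide the space of $j$-patterns by a grid into half-open cubes of side $\delta$. A {\em type} is a number $j<m$ together with one of the cubes that meet the region where all coordinates lie in $[0,k]$. The number of types does not depend on $n$. A set {\em has} a type if one of its $j$-patterns lies in that cube; it may have several.

For a type $\sigma$, choose greedily, in a fixed computable order, a maximal family of disjoint nonempty subsets of $F$ having type $\sigma$. Let $P_\sigma(F)$ be their union. Call $F$ {\em regular} if for every $\sigma$ either $P_\sigma(F)=\emptyset$ or $|P_\sigma(F)|\ge(1-\delta)|F|$. This property is decidable.

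\begin{lemma}\label{lem.reg}
Given $x\in F\subseteq T_n$, one can compute a regular set $R(F,x)\subseteq F$ that contains $x$ and satisfies $K(R(F,x))\le K(F)+O(\log n)$.
\end{lemma}

\begin{IEEEproof}
While the current set $F$ is not regular, take the first type $\sigma$ that violates the condition. Replace $F$ by $P_\sigma(F)$ or by $F\setminus P_\sigma(F)$, whichever contains $x$.

A step of the first kind multiplies the size by less than $1-\delta$, so there are $O(n)$ such steps. After a step of the second kind no subset of type $\sigma$ remains, by maximality of the family. So there is at most one such step for each type. The result is determined by the initial set, the number of steps, and the positions of the $O(1)$ steps of the second kind.
\end{IEEEproof}

\begin{lemma}\label{lem.nested}
(i) If $F_0\supseteq\cdots\supseteq F_m$ are nonempty and regular, then $(h_{F_0},\ldots,h_{F_m})$ is within $m(k+1)\delta$ of $\cC_m$.

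(ii) If $F$ is regular and $\emptyset\ne F'\subseteq F$, then
\[
\|h_F-h_{F'}\|\le\frac1n\log\frac{|F|}{|F'|}+2(k+1)\delta.
\]
\end{lemma}

\begin{IEEEproof}
Let $F$ be regular and let $v$ be a $j$-pattern on a subset of $F$, with $j<m$. We first show that some $(j+1)$-pattern on $F$ is within $(k+1)\delta$ of $(h_F,v)$.

Let $\sigma$ be the type containing $v$. Then $P_\sigma(F)$ is nonempty, so it covers all but a fraction $\delta$ of $F$. Let $W_1$ name the member of the greedy family that contains $X$, with one extra value for the uncovered part. Each member has a $j$-pattern within $\delta$ of $v$. On that member let $W_2,\ldots,W_{j+1}$ be the variables defining this pattern, and on the uncovered part let them be constant. Conditional entropies are averages over the values of $W_1$. The members contribute an error of at most $\delta$, and the uncovered part at most $k\delta$.

Applying this statement to $F_{m-1},\ldots,F_0$ in turn, starting from the $0$-pattern $h_{F_m}$, proves (i).

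For (ii), it gives a $1$-pattern $(h_F,u)$ with $\|u-h_{F'}\|\le(k+1)\delta$. Since $h_F\succeq u$, we have $0\le h_F(S)-u(S)\le h_F([k])-u([k])$ for every $S$. The bound follows from $h_F([k])-h_{F'}([k])=\frac1n\log(|F|/|F'|)$.
\end{IEEEproof}

\begin{lemma}\label{lem.track}
For every $m$ and $\eta>0$ there is an algorithm that, for large $n$, computes from $x\in T_n$ an eventually constant sequence of nonempty sets $F_0,F_1,\ldots\subseteq T_n$ with the following properties.
\begin{itemize}
\item For all $t_0<\cdots<t_m$, the sequence $(h_{F_{t_0}},\ldots,h_{F_{t_m}})$ is within $\eta$ of $\cC_m$.
\item If $x$ is stochastic, then the final set $F$ satisfies $\|h_F-p(x)\|\le\eta$.
\end{itemize}
If $\cC_m$ is replaced by $\cC_m^*$, then the second property can be achieved for all $x$.
\end{lemma}

\begin{IEEEproof}
Take $\delta$ small in terms of $\eta,m,k$. Start with $F=R(T_n,x)$, and enumerate the sets $G\subseteq T_n$ with $x\in G$ and $K(G)\le\sqrt n$. Whenever one appears with $|G|\le2^{-\delta n}|F|$, replace $F$ by $R(F\cap G,x)$. Let $F_t$ be the current set after $t$ steps of the enumeration. These sets are nested and regular, so Lemma~\ref{lem.nested}(i) gives the first property.

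There are at most $k/\delta$ replacements. By Lemma~\ref{lem.reg}, the final set has $K(F)=O(\sqrt n)$. Lemma~\ref{lem.typ} therefore gives $F'\subseteq F$ with $\|h_{F'}-p(x)\|=o(1)$. Suppose that $x$ is stochastic, with $G$ as in \eqref{eq.stoch}. Whether or not $G$ caused a replacement, the final set satisfies
\[
\log|F|\le\log|G|+\delta n\le K(x)+\sqrt n+\delta n\le\log|F'|+\delta n+o(n).
\]
By Lemma~\ref{lem.nested}(ii), $\|h_F-p(x)\|\le(2k+3)\delta+o(1)$. This is the second property.

For the last assertion we use another algorithm. Call a time $s$ good for $x$ if some nonempty $F\subseteq T_n$ satisfies
\[
|K^s(x_T|x_S)-n(h_F(T)-h_F(S))|\le\sqrt n\qquad\text{for all }S\subseteq T.
\]
Goodness is decidable. For large $n$, all large $s$ are good, by symmetry of information and Lemma~\ref{lem.typ} applied to $T_n$. Let $F_t$ be the first set that witnesses the $t$th good time. The sequence is eventually constant, and its final entropy vector is within $o(1)$ of $p(x)$.

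Since $K^s$ is nonincreasing in $s$, the inequalities defining $h_{F_t}\succeq h_{F_{t'}}$ hold up to $2\sqrt n/n$ for all $t<t'$. By compactness of $\Gamma^{m+1}$, every subsequence of length $m+1$ is within $\eta$ of $\cC_m^*$ once $n$ is large.
\end{IEEEproof}

\begin{lemma}\label{lem.upper}
We have $\eps^s_m(\Phi)\le Z_m(\Phi)/2$ and $\eps_m(\Phi)\le Z_m^*(\Phi)/2$.
\end{lemma}

\begin{IEEEproof}
Let $Z$ be $Z_m(\Phi)$ or $Z^*_m(\Phi)$, and let $\theta>0$. Choose $\eta$ such that $\Phi$ differs by at most $\theta$ on any two $\eta$-close vectors with coordinates in $[0,k+1]$. Run the corresponding algorithm of Lemma~\ref{lem.track}.

From $F_t$ compute a rational $a_t$ within $\theta$ of $\Phi(h_{F_t})$. This is possible because $\Phi$ is uniformly approximated on $\Gamma$ by polynomials with rational coefficients. For any rational $\eps\ge Z/2+2\theta$ we then have
\begin{equation}\label{eq.noz}
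z(a_{t_0},\ldots,a_{t_m})\le Z+4\theta\le2\eps\qquad\text{for all }t_0<\cdots<t_m.
\end{equation}
Put $g_0=a_0+\eps$, and let $g_t$ be the point of $[a_t-\eps,a_t+\eps]$ nearest to $g_{t-1}$. On the relevant inputs, the final value of $g_t$ is within $\eps+2\theta$ of $\Phi(p(x))$.

It remains to count the phases. Suppose that $z(g_{t_0},\ldots,g_{t_m})>0$ for some $t_0<\cdots<t_m$. Group the moves of $g$ into maximal runs in the same direction. After an initial, possibly empty, downward run there are at least $m$ further runs. Let $u_0$ be the time of the last move of the initial run, or $0$ if it is empty. Let $u_j$ be the time of the last move of the $j$th further run. Then
\[
g_{u_j}=a_{u_j}+(-1)^j\eps,\qquad z(g_{u_0},\ldots,g_{u_m})>0.
\]
Hence $z(a_{u_0},\ldots,a_{u_m})>2\eps$, contrary to \eqref{eq.noz}.

Taking $g=0$ on the finitely many short inputs, we obtain an $m$-phase function with error at most $\eps+2\theta$. This can be made arbitrarily close to $Z/2$.
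\end{IEEEproof}

\begin{lemma}\label{lem.pairs}
For $k=2$ we have $\cC_m=\cC_m^*$.
\end{lemma}

\begin{IEEEproof}
Use the coordinates
\begin{equation}\label{eq.abc}
a=h(12)-h(2),\qquad b=h(1)+h(2)-h(12),\qquad c=h(12)-h(1).
\end{equation}
The set $\cC_m^*$ lies in the rational polytope of sequences $h_0\succeq\cdots\succeq h_m$ whose terms satisfy $a,b,c\ge0$, $a+b\le1$, and $b+c\le1$. It suffices to realize each rational point of this polytope as a chain. Multiply it by a common denominator $N$, so that all coordinates are integers.

Take independent uniform bit strings $A,B,C$ whose lengths are the coordinates $a,b,c$ of $h_0$. Put $X_1=(A,B)$ and $X_2=(B,C)$, padded with zeros to length $N$.

Let $\Delta=h_0-h_1$. By symmetry assume $0\le\Delta(1)\le\Delta(2)\le\Delta(12)$, and put $u=\Delta(12)-\Delta(2)$ and $v=\Delta(2)-\Delta(1)$. The coordinates of $h_1$ are the nonnegative integers
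\[
a-u,\qquad b+u-\Delta(1),\qquad c-u-v.
\]
Let $W_1$ disclose three things. First it discloses the XOR of the first $u$ bits of $A$ with the first $u$ bits of $C$. These bits of $A$ are then determined by either of $X_1,X_2$, and we count them as part of $B$. Next it discloses $v$ further bits of $C$. Finally it discloses $\Delta(1)$ bits of the enlarged $B$.

Given any value of $W_1$, the variables $X_1,X_2$ are, up to bijections, of the original form with the lengths prescribed by $h_1$. Repeating the step defines $W_2,\ldots,W_m$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm.error}.

\begin{remark}\label{rem.zy}
For $k=3$ the two bounds of Lemma~\ref{lem.upper} can differ. Let $A,B,C,D$ be independent uniform bits and $N=2$. Let $h$ be the entropy vector of $((D,A),(D,B),(D,C))$, and $h'$ that of $((A,0),(B,0),(A,B))$. The difference $2(h-h')$ is $0$ on $\{3\}$, is $2$ on $\{1,2,3\}$, and is $1$ on the other nonempty sets. So $h\succeq h'$.

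However, $(h,h')\notin\cC_1$. The inequality of Zhang and Yeung \cite{ZY} states that
\[
2I(X_1;X_2)\le I(X_3;W)+I(X_3;X_1,X_2)+3I(X_1;X_2|X_3)+I(X_1;X_2|W).
\]
It is a linear condition on the chain, and for $(h,h')$ it would read $2\le1$. Now put
\[
\Phi(u)=\frac{\|u-h\|}{\|u-h\|+\|u-h'\|}.
\]
This is $0$ only at $h$ and $1$ only at $h'$. By compactness, $Z_1(\Phi)<1=Z_1^*(\Phi)$. Thus a non-Shannon inequality gives a strictly better error bound on stochastic triples.
\end{remark}

\section{Only monotone quantities are semicomputable}

By Remark~\ref{rem.zy}, not every decrease of the conditional entropies comes from conditioning. We show that in the interior of $\Gamma$ every such decrease can be cut into small steps that do.

\begin{lemma}\label{lem.secret}
Suppose that $\Delta(\emptyset)=0$ and $\Delta(S)\le\Delta(T)$ whenever $S\subseteq T$. Then there are $c>0$ and $(u,v)\in\cC_1$ with $u-v=c\Delta$.
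\end{lemma}

\begin{IEEEproof}
The case $\Delta=0$ is trivial. Otherwise, by taking level sets, $\Delta$ is a positive combination of indicators of upward closed families $\mathcal U$ of nonempty sets. Since $\cC_1$ is convex, it suffices to treat one such indicator.

We use the standard secret sharing scheme \cite{BL}. Let $W$ be a uniform bit. For each $T\in\mathcal U$, independently given $W$, choose uniform bits $R_{T,i}$, $i\in T$, subject to their XOR being $W$. Let $X_i$ consist of all the bits $R_{T,i}$, padded to a common length. If $S\in\mathcal U$, then $X_S$ determines $W$. Otherwise $S$ contains no member of $\mathcal U$, and $X_S$ is independent of $W$. So $H(X_S)-H(X_S|W)$ is the indicator of $\mathcal U$.
\end{IEEEproof}

\begin{lemma}\label{lem.local}
If $Z_1(\Phi)=0$, then $Z_1^*(\Phi)=0$.
\end{lemma}

\begin{IEEEproof}
Let $h\succeq h'$ be in $\Gamma$. We must show that $\Phi(h)\ge\Phi(h')$. Mixing both vectors with the same small multiple of an interior point of $\Gamma$ preserves $\succeq$. By continuity we may therefore assume that the segment from $h$ to $h'$ lies in the interior of $\Gamma$.

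Apply Lemma~\ref{lem.secret} to $\Delta=h-h'$. For all small $\lambda>0$ and every $w$ on the segment, the vector $r=(w-\lambda u)/(1-\lambda)$ lies in $\Gamma$. Consequently
\[
(w,\,w-\lambda c\Delta)=(1-\lambda)(r,r)+\lambda(u,v)\in\cC_1,
\]
and so $\Phi(w)\ge\Phi(w-\lambda c\Delta)$. Choose $\lambda c=1/M$ with $M$ a large integer, and go from $h$ to $h'$ in $M$ steps.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm.class}]
Condition (iii) says that $Z_1^*(\Phi)=0$. So (i) implies (ii) by Lemma~\ref{lem.lower}, (ii) implies (iii) by Lemma~\ref{lem.local}, and (iii) implies (i) by Lemma~\ref{lem.upper}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor.main}]
(i) Let $\Phi(h)=\sum_Sc_Sh(S)$. If $\Phi$ is a nonnegative combination of the stated kind, then the coefficients can be taken rational. The same combination of the $K(x_T|x_S)$ is upper semicomputable, and symmetry of information bounds the error.

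Otherwise Farkas' lemma gives a $\Delta$ as in Lemma~\ref{lem.secret} with $\Phi(\Delta)<0$. The resulting chain has $\Phi(v)>\Phi(u)$. Hence $Z_1(\Phi)>0$, and Lemma~\ref{lem.lower} applies.

(ii) Choose $u,v\in\Gamma\setminus\{0\}$ with $\Psi(v)-\Psi(u)>2\eps$. Put $w_i=u$ for even $i$ and $w_i=v$ for odd $i$. The sequence that equals $w_i$ in positions $0,\ldots,i$ and $0$ afterwards is a chain: disclose nothing for $i$ steps and then disclose $X$. For $0<\lambda\le1/2$, convexity shows that
\[
h_j=\sum_{i=j}^m\lambda^{i+1}w_i,\qquad0\le j\le m,
\]
is a chain as well.

Each $h_j$ is a positive multiple of a convex combination of $u$ and $v$ that tends to $w_j$ as $\lambda\to0$. Since $\Psi$ is normalized, $z(\Psi(h_0),\ldots,\Psi(h_m))>2\eps$ for small $\lambda$. Fix such a $\lambda$ and put $c=h_m([k])/2>0$. Tuples with profile close to one of the $h_j$ have $K(x)\ge cn$. If $f$ had error at most $\eps$ on all long stochastic tuples of this kind, then Lemma~\ref{lem.force} would give a contradiction exactly as in Lemma~\ref{lem.lower}.

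(iii) In the coordinates \eqref{eq.abc} the quantity is $b$. Along a chain, $a$ and $a+b$ are nonincreasing. So every rise of $b$ is at most the simultaneous fall of $a$, and the rises sum to at most $1$. With $r=\lceil m/2\rceil$ this gives $Z_m\le1/r$.

Conversely, start at $(a,b,c)=(1,0,1)$, and alternately add $(-1/r,1/r,-1/r)$ and $(0,-1/r,0)$ for $m$ steps. By the proof of Lemma~\ref{lem.pairs} this is a chain. So $Z_m=1/r$, and Theorem~\ref{thm.error} applies.
\end{IEEEproof}

\section{The NID has no short features}

The lower bound of Theorem~\ref{thm.features} adapts the counting argument for adjacency labels of graphs \cite{KNR}. A random graph cannot be represented by short labels. The first graph that cannot be so represented has a short description, and hence its edges join strings of small NID.

\begin{lemma}\label{lem.features}
Suppose that \eqref{eq.features} holds, and let $0<\alpha<1-2\eps$ be rational. Then for all large $n$ some $n$-bit $x$ has $|\varphi(x)|\ge2^{\lfloor\alpha n\rfloor-1}$.
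\end{lemma}

\begin{IEEEproof}
Choose rationals $\beta,\gamma$ with $\alpha+\eps<\beta$ and $\beta+\eps<\gamma<1$. Put $D=2^{\lfloor\alpha n\rfloor}$ and $M=2^nD$.

A {\em labeling} $\ell$ assigns to every $n$-bit string a string of length less than $D/2$. There are at most $2^{M/2}$ labelings. Say that $\ell$ {\em joins} $x$ to $y$ if $d(\ell(x),\ell(y))<\beta$. Call $\ell$ {\em sparse} if it joins every $x$ to at most $2^{\gamma n}$ strings. These properties are decidable because $d$ is total.

We claim that for large $n$ there is a map $\psi:\{0,1\}^n\times[D]\to\{0,1\}^n$ with two properties.
\begin{itemize}
\item[(a)] Every sparse labeling joins $x$ to $\psi(x,i)$ for fewer than $M/2$ arguments $(x,i)$.
\item[(b)] At most $M/8$ arguments share their value with more than $16D$ other arguments.
\end{itemize}
Choose $\psi$ uniformly at random. A given sparse labeling violates (a) with probability at most $2^M2^{-(1-\gamma)nM/2}\le2^{-M}$. So (a) fails with probability at most $2^{-M/2}$. A given argument shares its value with at most $D$ others in expectation. Two applications of Markov's inequality show that (b) fails with probability at most $1/2$. This proves the claim. Let $\psi$ be the first such map; it is computable from $n$.

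Assume that $\varphi$, restricted to length $n$, is a labeling. If it joins $x$ to $y$, then $e(x,y)<\beta+\eps$, and so
\[
K(y|x)\le(\beta+\eps)(n+O(\log n))\le\gamma n.
\]
Hence it is sparse.

At most $M/8$ arguments $(x,i)$ have $K(x)<n-3$. Discard these and the exceptional arguments in (b). At least $3M/4$ arguments remain. For each of them, the string $y=\psi(x,i)$ is determined by $x$ and $i$. In turn, $x$ is determined by $y$ and an index among at most $16D+1$ preimages. Therefore
\[
e(x,y)\le\frac{\alpha n+O(\log n)}{n-3}<\beta-\eps
\]
for large $n$. By \eqref{eq.features}, $\varphi$ joins $x$ to $y$ for all these arguments. This contradicts (a).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm.features}]
The lower bound follows by letting $\alpha$ tend to $1-2\eps$ in Lemma~\ref{lem.features}.

For the converse, let $\mu_n$ be the largest value of $e$ on pairs of $n$-bit strings. Since $K(x|y)\le K(x)+O(1)$ and $\min_{|x|=n}K(x)\to\infty$, we have $\mu_n\le1+o(1)$. Let $\varphi(x)$ consist of $x$, the rational number $\mu_n$, and the list of all pairs $(y,e(x,y))$ with $|y|=n$ and $e(x,y)<\mu_n-2\eps$. Every listed $y$ has $K(y|x)\le(1-2\eps+o(1))n$, so $\varphi(x)$ has the required length.

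On input $(\varphi(x),\varphi(y))$, let $d$ return the listed value if $y$ is in the list of $x$, and $\mu_n-\eps$ otherwise. On inputs of the wrong format let it return $0$. Then $d$ is total computable and \eqref{eq.features} holds.
\end{IEEEproof}

\section{Open Problem}

For three or more strings and without the restriction to stochastic tuples, we have proved
\[
Z_m(\Phi)/2\le\eps_m(\Phi)\le Z_m^*(\Phi)/2.
\]
For $m=1$ the two bounds vanish together, but Remark~\ref{rem.zy} shows that they need not be equal. The optimal algorithm waits for a complete list of a simple set in which the input is typical. For a nonstochastic input no such list appears, and one would need a version of Lemma~\ref{lem.reg} for sets that are only enumerated.

{\bf Question.} Is $\eps_m(\Phi)=Z_m(\Phi)/2$ for every $k$, every $m$, and every information quantity $\Phi$?

\end{document}
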